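\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\numberwithin{equation}{subsection}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\la{\lambda}
\def\D{\mathcal D}\def\Inv{\operatorname{Inv}}
\newcommand{\ch}[1]{\langle #1\rangle}

\begin{document}
\title{Kostant elements in maximal parabolic quotients of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Coxeter group and every maximal parabolic subgroup, we classify the elements of the quotient whose lower Bruhat interval is rank symmetric. For finite Weyl groups these elements index Kostant modules, and for Kac--Moody groups they index rationally smooth Schubert varieties. Apart from the elements attached to subdiagrams of finite type, there are only chains, spirals, and two explicit families built from two orbits of a finite parabolic subgroup.
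\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\mathfrak p_S=\mathfrak m\oplus\mathfrak u$ be a parabolic subalgebra of a complex simple Lie algebra $\mathfrak g$. By Kostant's theorem \cite{Kos}, the $\mathfrak u$-cohomology of a finite-dimensional simple module has one summand for each coset of $W_S$ in the Weyl group $W$. Boe and Hunziker \cite{BH} call a simple module in the category $\mathcal O_S$ a Kostant module if its cohomology is indexed in the same way by a Bruhat interval. In a regular block, $L_w$ has this property exactly when the Poincar\'e polynomial $P_w$ of the interval below $w$ is palindromic. For $\mathfrak g$ simply laced and $\mathfrak p_S$ maximal, they prove that these $w$ correspond to the connected subdiagrams containing the crossed node. Their proof uses permutation models in types $A$ and $D$ and a computer in type $E$.

\subsection{}
The condition on $P_w$ makes sense in any Coxeter group, and we call its solutions Kostant elements. We determine them for all maximal parabolic subgroups, with no hypothesis on $W$. Theorem \ref{main} says that every Kostant element is one of the following:
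\begin{enumerate}
\item a \emph{standard} element, the longest representative for a subdiagram of finite type;
\item a \emph{chain}, whose interval is totally ordered;
\item an \emph{antiprism} or a \emph{prism}, whose interval is the union of two orbits of a finite parabolic subgroup;
\item a \emph{spiral}, supported on a diagram of type $\widetilde A$.
\end{enumerate}
All of these are Kostant elements, and they are listed explicitly in Section \ref{families}. The proof is a walk on the inversions of $w$ that is controlled by reflection subgroups of rank three. It uses no computer and no earlier classification of Kostant elements.

\subsection{}
For a Kac--Moody group, $P_w$ is palindromic if and only if the Schubert variety of $w$ is rationally smooth \cite{Car}. The theorem therefore lists the rationally smooth Schubert varieties in every Kac--Moody Grassmannian. If the diagram is a simply laced tree, only standard elements occur (Section \ref{conseq}). So the bijection of \cite{BH} extends to all such trees, provided one counts subdiagrams of finite type. For maximal parabolics, this proves the conjecture of Billey and Mitchell \cite{BM} that rational smoothness implies smoothness in the non-cyclic simply laced affine types. We do not treat singular blocks or non-maximal parabolics. In infinite type the latter do not in general split into bundles of Grassmannian Schubert varieties \cite{GG1}.

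\subsection{\it Earlier work}
Richmond and Slofstra \cite{RS2} classified the Kostant elements for all finite Weyl groups; for smooth Schubert varieties see also \cite{HM}. Billey and Mitchell \cite{BM} treated the special node of an affine diagram, and Haines and Richarz \cite{HR} treated twisted affine Grassmannians. Richmond and Slofstra \cite{RS1} studied Coxeter groups that avoid certain triangle groups. Their rank three list contains the antiprisms and spirals on a triangle, and also one of the elements excluded in Section \ref{rank3}. The lack of a description for general Coxeter groups is noted in \cite[Question 8.1]{OR}. The crystallographic entries of Table \ref{table} match Pasquier's list of horospherical varieties \cite{Pas}.

Restriction to reflection subgroups goes back to \cite{BP,BB}. Section \ref{sections} adapts to quotients Dyer's nil Hecke argument \cite{Dy3} and the comparison of residues of Gaetz and Gao \cite{GG2}, and it uses the wall crossing of Guillemin and Zara \cite{GZ}. Section \ref{twolayer} uses the idea of a Billey--Postnikov decomposition \cite{RS2}.

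\section{Notation and Preliminaries}

\subsection{\it Notation}
Let $W$ be a Coxeter group with diagram $\D$, finite node set $\Delta$ and labels $m_{ij}$. An edge is \emph{simple} if its label is $3$, and \emph{multiple} otherwise. One node, called $1$, is crossed, and $S=\Delta\smallsetminus\{1\}$. Let $V$ have basis $\a_i$ and form $(\a_i,\a_j)=-2\cos(\pi/m_{ij})$. The numbers $2\cos(\pi/m)$ are $0,1,\sqrt2,\varphi,\sqrt3,\dots,2$, where $\varphi^2=\varphi+1$. Let $\Phi$ be the root system. For $I\subset\Delta$ we have the usual $W_I$ and $\Phi_I$. Write $c(\b)$ for the coefficient of $\a_1$ in $\b$, and put $[k]=1+q+\dots+q^{k-1}$.

Let $W^S$ be the set of minimal representatives of $W/W_S$; these are the inverses of the elements used in \cite{BH}. Put $\Inv(w)=\{\b\in\Phi^+: w\b<0\}$. An element $x$ is a \emph{suffix} of $w$ if $\Inv(x)\subset\Inv(w)$. We say that $w$ has \emph{full support} if it involves every generator, in which case $\D$ is connected. Passing to a subdiagram reduces all our questions to this case.

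A \emph{simple path} is an induced path $1,2,\dots,d$ whose edges are simple. For such a path put $\b_i=\a_1+\dots+\a_i$. Then $\Inv(s_d\cdots s_1)=\{\b_1,\dots,\b_d\}$.

\subsection{\it Orbits}
Adjoin to $V$ a vector $\la$ with $(\la,\b)=c(\b)$, and let $s_\b\nu=\nu-(\nu,\b)\b$. The map $x\mapsto x\la$ identifies $W^S$ with $W\la$. The \emph{coordinates} of a point $\nu$ are the numbers $(\nu,\a_i)$. Its length is the number of $\b\in\Phi^+$ with $(\nu,\b)<0$, and $s_\b\nu<\nu$ exactly for these $\b$. Distinct points $\nu$ and $s_\b\nu$ are \emph{neighbors}. Put
$$\Omega_w=\{x\la: x\le w\},\qquad P_w=\sum_{\nu\in\Omega_w}q^{l(\nu)}.$$
If $s_ix>x$, then $\Omega_{s_ix}=\Omega_x\cup s_i\Omega_x$. If $(w\la,\a_i)\le0$, then $s_i\Omega_w=\Omega_w$. The same definitions apply to any dominant weight.

\subsection{\it Reflection subgroups}
We use the following facts from \cite{Deo2,Dy1,Dy2}. For a subspace $U\subset V$, the roots in $U$ form the root system of a Coxeter group $W_U$. Its simple roots span the extreme rays of the cone on $\Phi^+\cap U$; there may be more than $\dim U$ of them. Each $w$ factors as $w=yw_U$ with $w_U\in W_U$ and $\Inv(w_U)=\Inv(w)\cap U$. The map $x\mapsto yx$ from $W_U$ to $W$ preserves Bruhat order.

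A \emph{plane} is the set of positive roots in a two-dimensional subspace spanned by roots. Planes correspond to maximal dihedral reflection subgroups. Hence the planes of $W_U$, and the products of roots in finite planes, are the same in $V$ as in the geometric representation of $W_U$. Let a plane have simple roots $\b,\d$, and put $F=-(\b,\d)$. Starting from $\b$, its roots are
$$\g_k=\ch k\b+\ch{k-1}\d,\qquad\text{where } \ch0=0,\ \ch1=1,\ \ch{k+1}=F\ch k-\ch{k-1}.$$
There are $m$ of them if $F=2\cos(\pi/m)$ with $m<\infty$, and the plane is infinite if $F\ge2$. An inversion set meets a plane in an initial segment starting from one of the two simple roots.

\section{Definition of Kostant Elements}

\subsection{}
\begin{defn}
An element $w\in W^S$ is a \emph{Kostant element} if $P_w$ is palindromic.
\end{defn}

\subsection{\it Sections}\label{sections}
A \emph{section} of $\Omega_w$ is a nonempty set $\Omega_w\cap W_U\nu$. It is an order ideal in the $W_U$-orbit, and we grade it by the length function of $W_U$. In this subsection $\la$ may be any dominant weight.

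\begin{prop}
Suppose that $P_w$ is palindromic.
\begin{enumerate}
\item[(a)] Every point of $\Omega_w$ has exactly $l(w)$ neighbors in $\Omega_w$.
\item[(b)] Every section is a lower interval with palindromic Poincar\'e polynomial.
\end{enumerate}
\end{prop}

\begin{proof}
Consider finite sums $M=\sum f_\nu[\nu]$ whose coefficients lie in the fraction field of the symmetric algebra of $V\oplus\mathbb R\la$. Let $W$ act on both the coefficients and the points. The operators $\partial_i=\a_i^{-1}(1-s_i)$ satisfy $\partial_i^2=0$ and the braid relations \cite{KK,Dy3}. The sum $M_w=\partial_w[\la]=\sum f^w_\nu[\nu]$ is supported on $\Omega_w$ and is homogeneous of degree $-l(w)$.

We claim that the $f^w_\nu$ have only simple poles, along roots, and that $f^w_\nu+f^w_{s_\b\nu}$ has no pole along $\b$. It suffices to see that $\partial_i$ preserves this property, which is clear along $\b\ne\a_i$. Along $\a_i$, the property says that $M-s_iM$ has no pole. The two coefficients of $\partial_iM$ at $\nu$ and $s_i\nu$ add up to $\a_i^{-1}(g-s_ig)$ with $g=f_\nu+f_{s_i\nu}$, and this has no pole along $\a_i$.

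The operator $[\nu]\mapsto\nu[\nu]$ commutes with the $\partial_i$. So the Leibniz rule gives
$$(\nu-w\la)f^w_\nu=\sum_x a_xf^x_\nu,\qquad a_x>0,$$
where $x$ runs over the coatoms of $w$ in $W^S$. Evaluate at a point where all $\a_i$ are positive. There $f^w_{w\la}$ has sign $(-1)^{l(w)}$, so by induction $f^w_\nu$ has sign $(-1)^{l(\nu)}$ for all $\nu\in\Omega_w$. Thus $f^w_\nu$ is a nonzero polynomial divided by the product of the roots that lead from $\nu$ to its neighbors. In particular $\nu$ has at least $l(w)$ neighbors. The number of edges is $\sum l(\nu)=l(w)|\Omega_w|/2$. This proves (a) and shows that the numerators are constants.

Compare residues at the two ends of an edge in direction $\b$. By unique factorization modulo $\b$, both ends have the same number of edges in each plane through $\b$. Every section is connected, so it is a regular graph.

In a dihedral orbit, an ideal with two maximal elements is not regular. So a section by a plane is an interval, and its points are the vertices of a convex polygon. Either all pairs of points are joined, or the number of points is even and two are joined when they are an odd number of sides apart. In both cases the two ends of an edge have equally many neighbors on a given side of it.

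Now take any section and a generic linear form $p$. Let $h_p=\sum_\nu q^{k(\nu)}$, where $k(\nu)$ counts the neighbors in the section at which $p$ is larger. When $p$ crosses a wall $p(\b)=0$, the two ends of each edge in direction $\b$ exchange their exponents, by the previous paragraph. Hence $h_p=h_{-p}$. For $p$ positive on $\Phi^+$, the polynomial $h_p$ is the Poincar\'e polynomial of the section, which is therefore palindromic with leading coefficient $1$. By regularity all maximal elements have the same length, so there is only one.
\end{proof}

\section{Families of Kostant Elements}\label{families}

Throughout this section $w$ has full support.

\subsection{\it Standard elements}\label{standard}
We call $w$ \emph{standard} if $W$ is finite and $w$ is the greatest element of $W^S$. Such a $w$ is a Kostant element, since $W^S$ is self-dual.

\begin{lem}
If $\D$ is connected and $W_S\a_1\subset\Inv(w)$, then $w$ is standard.
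\end{lem}

\begin{proof}
The cone on $W_S\a_1$ contains $\la-\nu$ for every $\nu\in W\la$. To see this by induction on length, use $W_S$ to make $\nu$ dominant for $S$, and then apply $s_1$. Taking $\nu=s_\g\la$ shows that the cone contains every root $\g$ with $c(\g)>0$. So $w$ is the greatest element of $W^S$. An irreducible Coxeter group with a proper parabolic subgroup of finite index is finite \cite{Deo1}.
\end{proof}

\subsection{\it Chains}\label{chains}
We call $w$ a \emph{chain} if $P_w=[l(w)+1]$.

\begin{lem}
The element $w$ is a chain if and only if $\D$ is a path $1,\dots,N$, and $w$ is $s_1$ or one of the following:
\begin{enumerate}
\item[(C1)] $u\,s_{N-2}\cdots s_1$, where $u=\cdots s_Ns_{N-1}$ is alternating and $2\le l(u)<m_{N-1,N}$;
\item[(C2)] $s_k\cdots s_{N-1}s_Ns_{N-1}\cdots s_1$, where $k\le N-2$, $m_{N-1,N}\ge4$, and the edges between $k$ and $N-1$ are simple.
\end{enumerate}
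\end{lem}

\begin{proof}
For these words, each step of the recursion $\Omega_{s_ix}=\Omega_x\cup s_i\Omega_x$ adds one point.

Conversely, a chain has a unique reduced word, so consecutive letters are adjacent. Let $x=s_N\cdots s_1$ be its longest suffix with distinct letters. Suppose a letter $k$ is adjacent to $h\le N$, where either $h+1<k\le N$ or $k$ does not occur in $x$. Then $s_ks_h\cdots s_1$ is a second element of length $h+1$. So $\D$ is the path $1,\dots,N$. If a letter $h\le N-2$ occurs twice, then $m_{h,h+1}=3$, since otherwise $s_hs_{h+1}\cdots s_1$ is a second element of length $h+2$.

If no letter $h\le N-2$ occurs twice, we get (C1). Otherwise $s_{N-2}s_{N-1}x$ lies below $w$, so it is a suffix. From then on, the only neighbor of the last letter $k$ with positive coordinate is $k-1$. This gives (C2).
\end{proof}

\subsection{\it Antiprisms and prisms}\label{prisms}
Let $1,\dots,d$ be an induced path with $d\ge2$, and put $v=s_d\cdots s_1$. Suppose that $I=\Delta\smallsetminus\{d\}$ is connected and of finite type, and that $v\la$ has exactly one nonzero coordinate in $I$, at a node $b$. Let $u$ be the greatest minimal representative of $W_I/W_{I\smallsetminus b}$, and let $w=uv$. Then
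$$\Omega_w=W_I\la\sqcup W_Iv\la,\qquad P_w=Q_1+q^dQ_b,$$
where $Q_i$ is the Poincar\'e polynomial of $W_I/W_{I\smallsetminus i}$.

\begin{defn}
The element $w$ is an \emph{antiprism} if the path is simple, $b$ is the only other node adjacent to it, and $W_{I\smallsetminus1}/W_{I\smallsetminus\{1,b\}}$ is totally ordered. It is a \emph{prism} if the path is all of $\D$, $d\ge3$, and its only multiple edge is the first one; then $b=1$.
\end{defn}

The names describe the convex hull of $\Omega_w$ in rank three. For a prism, $P_w=(1+q^d)Q_1$ is palindromic. For an antiprism, let $p$ be the size of the totally ordered quotient. Counting $W_I/W_{I\smallsetminus\{1,b\}}$ in two ways gives $Q_1[p]=Q_b[d]$. Hence $P_w=Q_b+q^pQ_1$, and this is the reversal of $P_w$.

By Lemma \ref{chains}, a finite totally ordered quotient has type $A_k/A_{k-1}$, $B_k/B_{k-1}$ or $I_2(m)/A_1$. The list of finite Coxeter diagrams now gives the antiprisms in Table \ref{table}. The node $d$ is joined to $d-1$ by a simple edge, and $m_{bd}$ is arbitrary.

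\begin{table}[ht]
\begin{tabular}{ll}
$I$ & (crossed node, $b$)\\ \hline
$A_n$ & $(k,k+1)$, $(1,n)$\\
$B_n$ & $(k,k+1)$, $(n,n-1)$, and $(1,3)$ if $n=3$\\
$D_n$ & $(n-1,n)$\\
$F_4$ & $(2,3)$\\
$H_3$ & $(1,2)$, $(2,1)$, $(3,2)$, $(3,1)$\\
$H_4$ & $(1,2)$, $(2,1)$, $(3,2)$\\
$I_2(m)$ & $(1,2)$\\ \hline
\end{tabular}
\medskip
\caption{Antiprisms, up to automorphisms of $I$. Nodes are numbered as in Bourbaki, with $m_{12}=5$ in type $H$.}\label{table}
\end{table}

If $\D$ is a simply laced tree, an antiprism has type $A_{n+1}$ or $D_{n+1}$, and comparing lengths shows that it is standard. A prism with $m_{12}=4$ is standard of type $B_d$. The other prisms have $I=H_3$, $H_4$ or $I_2(m)$ with $m\ge5$.

\begin{ex}
Let $\D$ be a simply laced triangle $2,3,4$ with the node $1$ attached to $2$. Then $s_1s_2s_4s_3s_2s_1$ is an antiprism with $P_w=[4]+q^3[4]$. It is neither standard nor a spiral.
\end{ex}

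\subsection{\it A generator that occurs once}\label{twolayer}

\begin{prop}
Let $w=uv$ be a Kostant element, where $v=s_d\cdots s_1$ for a simple path and $u\in W_I$, $I=\Delta\smallsetminus\{d\}$. Then $w$ is a chain or an antiprism. If $d=1$, it is a chain.
\end{prop}

\begin{proof}
The set $\Omega_w$ is the union of two sections $\Omega^0\subset W_I\la$ and $\Omega^1\subset W_Iv\la$. Their Poincar\'e polynomials $P^0,P^1$ are palindromic, and $P_w=P^0+q^dP^1$. Put $p=l(w)-\deg P^0$. Reversing $P_w$ gives
$$P^0[p]=P^1[d].$$
If $P^0=[d]$, it follows that $w$ is a chain. This covers $d=1$ and $u=e$.

Otherwise $\Omega^1$ has a single coatom, because $\Omega_w$ does. So it has a single atom. Each node off the path and adjacent to it gives an atom, so there is exactly one such node $b$. Since $P^0\ne[d]$, the node $b$ is adjacent to some $i<d$, and $I$ is connected.

Let $E$ be the interval below $y=us_{d-1}\cdots s_1$ in $W_I/W_{I\smallsetminus\{1,b\}}$. It is the full preimage of $[e,u]\subset W_I/W_{I\smallsetminus b}$, so its Poincar\'e polynomial is $P^1[d]=P^0[p]$. Write $y=y'y''$ with $y''\in W_{I\smallsetminus1}$ and $y'$ a minimal representative. Then $\Omega^0=\Omega_{y'}$ and $l(y'')=p-1$. The set $E$ contains all products $x'x''$ of minimal representatives $x'\le y'$ and $x''\le y''$. By counting, these products exhaust $E$, and $[e,y'']$ is totally ordered.

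The support of $y'$ is all of $I$. Indeed, read $u$ from the right. Its first letter is $b$, which is adjacent to the path. Every other letter off the path is adjacent, when it first occurs, to an earlier letter off the path. So all these letters occur in elements of $\Omega^0$.

For $i\in I\smallsetminus1$, the coset of $s_iy''$ therefore lies in $E$, and hence in $[e,y'']$. So $y''$ is the greatest element of $W_{I\smallsetminus1}/W_{I\smallsetminus\{1,b\}}$. Now $E$ is a union of fibers for both projections, so it is the whole quotient. Thus $W_I$ is finite, $u$ is maximal, and $w$ is an antiprism.
\end{proof}

\subsection{\it Spirals}\label{spirals}
Let $\D$ be a simply laced cycle $1,\dots,N$. A \emph{spiral} is a cyclic word $\cdots s_2s_1s_N\cdots s_2s_1$ of length $k(N-1)$, with $k\ge2$. Its Poincar\'e polynomial is a Gaussian binomial coefficient \cite{Mit,BM}, so it is a Kostant element. With $\theta=\sum\a_i$, its inversions are the roots $t\theta+\b_i$ with $0\le t<k$ and $i<N$.

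\subsection{\it Incomplete planes}\label{deficient}
Call a plane \emph{incomplete} for $w$ if its section through $\la$ has at least three points but is not a whole orbit.

\begin{lem}
A chain, antiprism, prism or spiral that is not standard has an incomplete plane. If it is not a chain, then it has an infinite incomplete plane, or $\Omega_w$ contains a point $s_\g\la$ with $c(\g)>1$.
\end{lem}

\begin{proof}
For a spiral take the infinite plane of $\b_{N-1}$ and $\a_N$.

For an antiprism there is a root $\d>0$ supported off the path with $F=-(\b_d,\d)>1$. We can take $\d=\a_b$ unless $b$ is joined to the path by a single simple edge. In that case take $\d=s_b\cdots\a_i$, following the diagram from $b$ across the nearest multiple edge. The section by the plane of $\b_d$ and $\d$ contains $\la$, $v\la$ and $s_\d v\la$. It omits $s_{\b_d}s_\d v\la$, because the coefficient of $\a_d$ in $\la-\nu$ is $F^2$ at that point and at most $1$ on $\Omega_w$. If $F<2$, then $I$ has a multiple edge.

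For a prism take the plane of $\a_1$ and $\a_2+\dots+\a_d$. Its orbit has at least five points, and the coefficient of $\a_d$ excludes the fifth. Here too $I$ has a multiple edge. In both cases a multiple edge in $I$ gives $\g\in\Phi_I$ with $c(\g)>1$, and $s_\g\la\in W_I\la\subset\Omega_w$.

For a chain let $(i,i+1)$ be the first multiple edge, and take the plane of $\b_i$ and $\a_{i+1}$. The section has at least three points. If $s_1$ occurs once in $w$, the coefficient of $\a_1$ excludes the fourth point of the orbit. Otherwise either $N=2$ and the claim is clear, or $w$ is (C2) with $k=1$ and $m_{N-1,N}\ge5$. Then the coefficient of $\a_N$ excludes the fifth point.
\end{proof}

\section{Moves and Patterns}

From now on $w$ is a Kostant element with full support. It has a unique coatom in $W^S$, and hence a unique left descent $t$. Its \emph{top root} is the inversion $\tau=-w^{-1}\a_t$. Every inversion $\b$ has $c(\b)>0$, and we call the coefficients of $\b/c(\b)$ its \emph{normalized coefficients}. If $j\in S$ and $(\b,\a_j)>0$, then $s_j\b$ is again an inversion.

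\subsection{\it Moves}\label{moves}
An inversion $\b$ is a \emph{vertex} if $l(ws_\b)=l(w)-1$. Counting inversions plane by plane, we see that this holds if and only if $\b$ is the first or last inversion in every plane through it. In particular, the extreme rays of the cone on $\Inv(w)$ are spanned by vertices.

Let $\b$ be a vertex, and let $j\in S$ satisfy $s_\b\a_j\in\Inv(w)$. Then $\b$ and $\a_j$ are the simple roots of their plane, and $(\b,\a_j)<0$. The inversions in this plane are $\g_1=\b,\dots,\g_n$ with $n\ge2$. We say that $\b$ has a \emph{$j$-move} of \emph{size} $n$, with \emph{end} $\g_n$. The move is \emph{full} if $\g_n=s_j\b$. If it is not full, then $c(\g_n)>c(\b)$.

\begin{lem}
\begin{enumerate}
\item[(a)] The end of a move is a vertex.
\item[(b)] The only vertex without a move is $\tau$, and every maximal sequence of moves ends there. The normalized coefficients of any inversion are at most those of $\tau$. In particular $\tau$ has full support.
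\item[(c)] The number of $j\in S$ for which the plane of $\tau$ and $\a_j$ contains two or more inversions is at most the number of nodes adjacent to $1$.
\end{enumerate}
\end{lem}

\begin{proof}
For an inversion $\b$ and $\d\in\Phi_S^+$, we have $ws_\b\d<0$ if and only if $s_\b\d\in\Inv(w)$. Indeed, if $s_\b\d$ is negative, it equals $\d-a\b$ with $a>0$, and $w$ makes this positive.

(a) In the dihedral coset we have $ws_\b s_j<ws_{\g_n}<w$. The first element has length $l(w)-2$.

(b) If a vertex $\b$ has no move, then $ws_\b\in W^S$ is the unique coatom $s_tw$, so $\b=\tau$. A $j$-move increases the $j$-th normalized coefficient and fixes the others. The vertices span the cone on $\Inv(w)$, and the remaining claims follow.

(c) By (b), the inversions in such a plane span a face of the cone. So the first of them is a vertex $\b\ne\tau$. If $\d\in\Phi_S^+$ and $s_\b\d$ is an inversion, then $\d=\a_j$, again by (b). Hence $ws_\b s_j\in W^S$ has length $l(w)-2$. Different $j$ give different elements. Finally, the coefficient of $q^2$ in $P_w$ is at most the number of nodes adjacent to $1$.
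\end{proof}

\subsection{\it Recovering $w$ from its top root}\label{recover}

\begin{lem}
\begin{enumerate}
\item[(a)] If $v$ is a suffix of $w$ and $v\tau\in\Phi_I$, then $w\in W_Iv$. If $\tau\in\Inv(v)$, then $w=v$.
\item[(b)] Suppose $\b_1,\dots,\b_d\in\Inv(w)$ for a simple path, and $\tau=s_{\b_d}\d$ with $\d\in\Phi_{\Delta\smallsetminus d}$. Then $w$ is a chain or an antiprism. If $d=1$, it is a chain.
\item[(c)] Suppose $\D$ is a simply laced cycle, $\b_1,\dots,\b_{N-1}\in\Inv(w)$, and $\tau=(k-1)\theta+\b_{N-1}$. Then $w$ is a spiral.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A proper suffix of $w$ is a suffix of $s_tw$, so it does not invert $\tau$. For the first claim, apply this to $uv$, where $u$ is the right $W_I$-component of $wv^{-1}$.

(b) With $v=s_d\cdots s_1$ we have $v\tau=s_{d-1}\cdots s_1\d\in\Phi_{\Delta\smallsetminus d}$. Use (a) and Proposition \ref{twolayer}.

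(c) Applying $s_{N-1},s_{N-2},\dots$ to $\tau$ shows that all $(k-1)\theta+\b_i$ are inversions. So are the roots between these and the $\b_i$. Thus the spiral is a suffix that inverts $\tau$.
\end{proof}

\subsection{\it The set $Z$}
Put $Z=Z(w)=\Inv(w)\cap W_S\a_1$. No element of $W_S\a_1$ is a positive combination of two distinct roots with $c>0$, so $Z$ consists of vertices. The map $\b\mapsto ws_\b\la$ identifies $Z$ with the section $\Omega_w\cap wW_Ss_1\la$. By Proposition \ref{sections},
$$Z=[e,z]\,\a_1,$$
where $z\in W_S$ has a palindromic interval for the $S$-dominant weight $s_1\la$. We call $z\a_1$ the \emph{top} of $Z$. A move from the top of $Z$ is not full, and it ends outside $Z$. If $w$ is standard, all moves are full and all vertices lie in $Z$.

\subsection{\it Patterns}
Let $\b\in Z$, let $U$ be spanned by roots $\d,\d',\dots$ of $\Phi_S$, and put $\Psi=\Phi\cap U$.

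\begin{lem}
The root system $\Phi'$ generated by $\Psi$ and $\b$ has as simple roots those of $\Psi$ and the lowest element $\b_0$ of $W_U\b$. With $\b_0$ crossed, $\Inv(w)\cap\Phi'$ is the inversion set of a Kostant element. The planes of $\Phi'$ are planes of $\Phi$.
\end{lem}

\begin{proof}
Let $\Phi''=\Phi\cap(U+\mathbb R\b)$. The simple roots of $\Psi$ are simple in $\Phi''$, since $c$ vanishes on a face of its positive cone. Write $\b=x\a_1$ with $x\in W_S$. Multiply $x$ on the left by an element of $W_U$ so that $x^{-1}$ keeps $\Psi^+$ positive. Then $x^{-1}$ keeps all positive roots of $\Phi''$ positive, so $\b_0=x\a_1$ is simple in $\Phi''$. Thus $\Phi'$ is a standard parabolic subsystem of $\Phi''$.

Now apply Proposition \ref{sections} twice: first to the section through $w\la$ by $w\Phi''$, and then in the group of $\Phi''$.
\end{proof}

We call this Kostant element the \emph{pattern} $\Pi(\b;\d,\d',\dots)$. Its set $Z$ is $Z\cap W_U\b$. A vertex of $w$ that lies in $\Phi'$ is a vertex of the pattern. If $\dim U=2$, the pattern has rank three, and it has full support as soon as it has three independent inversions.

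\section{Rank Three}\label{rank3}

\subsection{\it Layers}\label{layers}
Let $|\Delta|=3$. Choose a left descent $t'$ of $s_tw$, put $I=\{t,t'\}$, and write $w=uv$ with $u\in W_I$ and $v$ minimal. Then $l(u)\ge2$. Since $w$ has only one coatom, $(v\la,\a_i)=0$ for some $i\in I$. The root $v^{-1}\a_i\in\Phi_S^+$ is simple, because $v$ keeps $\Phi_S^+$ positive. Call it $\a_r$, and let $S=\{r,j\}$.

The \emph{slope} of a root with $c>0$ is its $j$-th normalized coefficient. A \emph{layer} is the set of all roots of one slope; together with $\a_r$ it forms a plane. A positive root $\g$ lies in $\Inv(v)$ exactly when the coefficient of $v\g$ at the node outside $I$ is negative. This linear form vanishes on $v^{-1}\Phi_I$, which contains $\a_r$ and $\tau$, and it is negative on $\a_1$.

Hence $\Inv(w)$ consists of all layers of slope less than that of $\tau$, together with at least two roots of the layer of $\tau$. We call the former layers \emph{complete} and the latter \emph{last}. Complete layers are finite, and the last layer lies in a conjugate of $\Phi_I$. This has two consequences.
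\begin{enumerate}
\item[(L1)] Every inversion $\g$ satisfies $-2\le(\g,\a_r)<2$. The value $-2$ occurs only if $\D$ has a label $\infty$.
\item[(L2)] If only one node is adjacent to $1$, then the end $\g$ of every $j$-move has an $r$-move, and so $(\g,\a_r)<0$.
\end{enumerate}
For (L2), note that $\g\ne\tau$ by Lemma \ref{moves}(c).

\subsection{}\label{rank3prop}

\begin{prop}
In rank three, $w$ is standard, a chain, an antiprism, a prism or a spiral.
\end{prop}

\begin{proof}
Put $A=-(\a_1,\a_r)$, $B=-(\a_1,\a_j)$ and $C=-(\a_r,\a_j)$. The layer of slope $0$ is complete. So $\b=s_r\a_1$ lies in $Z$ and has a $j$-move, say of size $n$. The plane of this move has $F=B+AC$, and its roots satisfy
$$(\g_k,\a_r)=A\ch k-C\ch{k-1}.$$

\emph{Case 1: $A,B\ge1$.} By (L1) for $\g_2$ we have $AB+(A^2-1)C<2$. If $A>1$, this forces $B=1$ and $C=0$, and the move is full. Whenever $C=0$ and the move is full, $s_js_r\a_1\in Z$, so $w$ is standard by Lemma \ref{standard}.

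Let $A=1$, so that $(\g_k,\a_r)=B\ch{k-1}-\ch{k-2}$. If $n=2$, this product is positive at $\g_2$. Then $\g_2=\tau$, and Lemma \ref{recover}(b) applies. If $n\ge3$, then (L1) for $\g_3$ gives $B(B+C)<3$. Two possibilities remain.

The first is $C=0$, $B=\varphi$, $n=3$, in type $H_3$. The layers have sizes $2,4,1,4,2$, and $\g_3=\tau$ is the last root of the fourth. So $l(w)=11$. The poset $W^S$ has Poincar\'e polynomial $(1+q^2+q^4)[10]$. Its order-reversing involution takes $w$ to $s_rs_1$ or $s_js_1$, and every element of length $5$ lies above both. So $P_w$ has coefficient $3$ at $q^8$ and at most $2$ at $q^3$, which is impossible.

The second is $B=1\le C<2$. Then $F\ge2$ and $(\g_n,\a_r)>0$, so $\g_n=\tau$. If $C=1$, then $w$ is a spiral by Lemma \ref{recover}(c). If $C>1$, then $(\g_4,\a_r)=C^2+C-1>2$, so $n=3$. The element $y=s_1s_js_rs_1$ has inversions $\a_1,\b,s_r\g_2,\g_2$, so it is a suffix. Also $y\tau=s_j\a_r$ and $y\a_r=\a_j$. Hence $w=uy$ with $u\in W_S$ of length $m-1$, where $m=m_{rj}\ge4$, and $\Omega_w$ is stable under $W_S$. So the $2m$ points of $W_Ss_1\la$ are neighbors of $\la$ in $\Omega_w$. Since $l(w)=m+3<2m$, this contradicts Proposition \ref{sections}(a).

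\emph{Case 2: $B=0$.} By (L2), $A\ch n<C\ch{n-1}$. Suppose $A>1$. If $F=AC\ge2$, then $A\ch n>\frac12A^2C\ch{n-1}\ge C\ch{n-1}$. If $F<2$, then $C=1$ and $A\ch n-\ch{n-1}=\ch{n+1}\ge0$. Both are impossible, so $A=1$.

Now $(\g_k,\a_r)=-\ch{k-2}$, so $n\ge3$. The root $s_r\g_3$ is an inversion, by (L2) if $n=3$ and by completeness if $n>3$. Thus the chain $x=s_1s_rs_js_rs_1$ is a suffix. Assume $w\ne x$. The next letter can only be $j$, and it contributes the inversion $\g_4$. So $m=m_{rj}\ge5$. Since $(\g_5,\a_r)=1-C^2$, (L1) gives $n=4$.

Suppose the layer of $\g_4$ is last. Then $w=ux$ with $u\in W_S$, and
$$P_w=1+q[a+1]+q^5[k+1],\qquad k=l(u),\quad a\ge\max(k,4).$$
The coefficient of $q^{\max(k+1,5)}$ is $2$, while the first five coefficients are $1$. Since $l(w)=k+5$, this is not palindromic.

So the layer is complete, and the vertex $s_r\g_4$ has a $j$-move. Its parameter is $E=\ch5+1$, which is $1$ if $m=5$ and at least $2$ otherwise. If this move has size $k$, its end has product $C(\ch k_E-\ch{k-1}_E)\ge0$ with $\a_r$. This contradicts (L2).

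\emph{Case 3: $A=0$.} If the layer of $\g_2=s_1\a_j$ is last, then $s_1\tau\in\Phi_S$ and $w$ is a chain. Assume it is complete.

Suppose $C>1$. Then $n=2$: this is clear if $B=1$, and otherwise it follows from (L1) and $(\g_3,\a_r)=-BC$. The vertex $s_r\g_2$ has a $j$-move with parameter $E=B^2+C^2-2$, say of size $k$. By (L2), $\ch k_E<\ch{k-1}_E$. This forces $B=1$, $C=\varphi$ and $k=4$. So this move is full, and its end has product $-1$ with $\a_r$. The $r$-move that follows is full too. Hence $Z$ contains all five elements of $W_S\a_1$, and $w$ is standard.

Suppose $C=1$. Then $v=s_rs_js_1$ is a proper suffix. The next letter must be $1$, so $B>1$ and $n\ge3$. Put $m=m_{1j}$. If the layer of $\g_3$ is last, then $w=uv$ with $u\in W_{\{1,j\}}$, and
$$P_w=[a+1]+q^3[k+1],\qquad k=l(u),\quad a=\min(k+2,m-1).$$
This is palindromic only if $a=k$, and then $w$ is a prism.

Otherwise the layer of $\g_3$ is complete, and $m<\infty$. If $n=3$, the vertex $s_r\g_3$ has a $j$-move with parameter $E=B(B^2-2)$, so $m\ge5$. The second root in the plane of this move has product $BE-1$ with $\a_r$. For $m\ge6$ this violates (L1). For $m=5$ that root is the end of the move, and (L2) fails.

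If $n\ge4$, then (L1) and $(\g_4,\a_r)=1-B^2$ give $m=5$. Now $\g_4=s_j\a_1$ has the largest possible slope, and its layer has four roots. The quotient has Poincar\'e polynomial $(1+q^3)[10]$, of degree $12$, so $l(w)\ge10$. Then $w$ lies above every shorter element, and $P_w$ is palindromic only if $w$ is standard.
\end{proof}

\subsection{\it The list in rank three}\label{list}
Let $\rho_1=\a_2,\ \rho_2=s_2\a_3,\dots$ be the positive roots of $\Phi_S$. After numbering the nodes suitably, the nonstandard Kostant elements of full support are of five types. We give the inversions other than $\a_1$.
\begin{enumerate}
\item[(R1)] Chains $(\cdots s_3s_2)s_1$, with inversions $s_1\rho_1,\dots,s_1\rho_h$.
\item[(R2)] The chain $s_1s_2s_3s_2s_1$, where $m_{12}=3$ and $m_{23}\ge5$, with inversions $s_1\rho_1$, $s_1\rho_2$, $s_1\rho_3$, $s_1s_{\rho_2}\a_1$.
\item[(R3)] Antiprisms, where $m_{12}=3\le m_{13}<\infty$, with inversions $\b_2$ and $s_1s_2(\Phi^+_{\{1,3\}}\smallsetminus\a_1)$.
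\item[(R4)] Prisms, where $5\le m_{12}<\infty$, with inversions $s_1\rho_1$, $s_1\rho_2$ and $s_1s_2s_3(\Phi^+_{\{1,2\}}\smallsetminus\a_2)$.
\item[(R5)] Spirals with $k\ge3$.
\end{enumerate}
The following facts are read off from this list.

\begin{cor}
Let $w$ be one of these elements.
\begin{enumerate}
\item[(a)] We have $|Z|\le3$. Each element of $Z$ other than $\a_1$ is $\a_1+\d$ for a root $\d$ with $(\a_1,\d)=-1$. If $|Z|=3$, then $w$ has type (R1) with $m_{12}=3$ and $h+1=m_{23}\ge4$. In that case all vertices lie in $Z$, and the plane of $\a_1$ and $\rho_2$ has two inversions and at least four roots.
\item[(b)] If $Z=\{\a_1\}$, then $w$ has type (R1) or (R4). Every other vertex is the last inversion in the plane of $\a_1$ and some $\d\in\Phi_S^+$. A plane of this form with more than one inversion has exactly two in type (R1). In type (R4) it has exactly three, and $\d$ is $\a_2$ or $\a_2+\a_3$.
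\item[(c)] If $Z=\{\a_1,\b_2\}$, then $\b_2$ has a $3$-move. It ends at $\tau$, except in type (R2), where it has size $3$. It has size $2$ in type (R3).
\item[(d)] Only in type (R4) does $\a_1$ have a move of size at least $3$. If $m_{23}=2$, then $m_{12}=3$ or $m_{13}=3$; this also holds for standard elements.
\end{enumerate}
\end{cor}

\section{Arbitrary Rank}

\subsection{}\label{main}
The proof of the main theorem divides according to whether the top of $Z$ is $\tau$. If it is not, we show that $Z$ comes from a simple path, and we follow the moves from its top. If it is, we apply the theorem inductively to $z$.

\begin{thm}
Let $W$ be any Coxeter group, let $W_S$ be a maximal standard parabolic subgroup, and let $e\ne w\in W^S$. Then $P_w$ is palindromic if and only if $w$ is, on its support, a standard element, a chain, an antiprism, a prism or a spiral.
\end{thm}

Sufficiency was shown in Section \ref{families}. In rank at most two every element is a chain. It remains to prove necessity in higher rank.

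\subsection{\it The shape of $Z$}\label{path}

\begin{lem}
If the top $\b$ of $Z$ is not $\tau$, then $Z=\{\b_1,\dots,\b_d\}$ for a simple path.
\end{lem}

\begin{proof}
We use induction on $l(w)$. The root $\b$ has a $j$-move for some $j$, with end $\g\notin Z$ and parameter $F>1$. Write $z=s_{i_1}\cdots s_{i_h}$ and $\d_k=s_{i_1}\cdots s_{i_{k-1}}\a_{i_k}$. These are the roots of $\Phi_S^+$ that have positive product with $\b$. Corollary \ref{list}(a), applied to $\Pi(\b;\d_k,\a_j)$, gives $(\b,\d_k)=1$.

Consider a plane that contains two of the $\d_k$. Let its simple roots have product $-C$. The first two of the values $(\b,\d_k)$ in this plane have the form $\eta$ and $\eta'+C\eta$, with $\eta'\ge0$. Both equal $1$, so $C\in\{0,1\}$, and there is no third value. Thus any two of the $\d_k$ have product $0$ or $1$.

If all these products are $1$, then $\a_{i_1}=\d_1$, $\a_{i_k}=\d_k-\d_{k-1}$ and $\a_1=\b-\d_h$. So $1,i_h,\dots,i_1$ is a simple path, as required.

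Suppose instead that two of them, $\d$ and $\d'$, are orthogonal. The pattern $\Pi(\b;\d,\d',\a_j)$ satisfies the hypothesis of the lemma but not its conclusion. By induction it contains every inversion of $w$, so $|\Delta|\le4$. Rank three is excluded by Corollary \ref{list}(a), so $|\Delta|=4$.

The letter $j$ does not occur in $z$. For suppose that $i_k=j$ with $k$ minimal. Then $k\le3$, since a plane contains at most two of the $\d_i$. The products $(\d_i,\d_k)\le1$ show that each earlier letter is joined to $j$ by at most a simple edge. So
$$1=(\b,\d_k)=\Bigl(\b-\sum_{g<k}\a_{i_g},\,\a_j\Bigr)\le2-F<1,$$
which is absurd. We may therefore take $j=4$, $z=s_2s_3=s_3s_2$ and $\b=\a_1+\a_2+\a_3$.

Put $B=-(\a_1,\a_4)$ and $C_i=-(\a_i,\a_4)$, so that $F=B+C_2+C_3$. For $i=2,3$, the pattern $\Pi_i=\Pi(\b;\a_i,\a_4)$ has $Z=\{\b-\a_i,\b\}$. Its crossed root has product $-b_i$ with $\a_4$, where $b_i=F-C_i$. If $b_i>0$, then $\Pi_i$ has type (R3) or (R5). In that case $b_i<2$ and $(\g,\a_i)=b_i$. The numbers $b_2,b_3$ are not both zero.

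Suppose both are positive. Then $\g=\tau$, and Lemma \ref{moves}(c) shows that three nodes are adjacent to $1$. So $B\ge1$, which forces $C_2=C_3=0$ and $B=F\ge\sqrt2$. The inversions $\g$ and $s_2s_3\g$ then have product $2-2B^2\le-2$. The infinitely many roots between them would all be inversions.

So we may assume $b_3=0$, that is, $B=C_2=0$. Then $\Pi_2$ has type (R3), the move has size $2$, and $4\le m=m_{34}<\infty$. By Corollary \ref{list}(c), $\tau=\g=s_\b\a_4$. The suffix $y=s_1s_2s_3s_1$ satisfies $y\tau=s_3\a_4$ and $y\a_2=\a_3$. So $w=uy$ with $u\in W_{\{3,4\}}$ of length $m-1$, and $\Omega_w$ is stable under $W_S$. Now $\la$ has at least $|W_Ss_1\la|=2m$ neighbors, while $l(w)=m+3$. This contradicts Proposition \ref{sections}(a).
\end{proof}

\subsection{\it Proof when the top of $Z$ is not $\tau$}
By Lemma \ref{path} the top of $Z$ is $\b=\b_d$. It has a $j$-move of some size $n$, and $j$ is off the path.

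After this move, continue to make moves in directions other than $d$ for as long as possible. Each vertex reached is the last of $n$ inversions in the plane of $\b$ and some $\d\in\Phi^+_{S\smallsetminus d}$. Indeed, if such a vertex has an $i$-move with $i\ne d$, then $\Pi(\b;\d,\a_i)$ has full support and $Z=\{\b\}$, so Corollary \ref{list}(b) applies. If $n\ge3$, this pattern is a prism. In that case $n=3$, the plane is finite, $\a_i\perp\b$, and $\d$ is replaced by $\d+\a_i$.

\emph{Case 1: $n=2$.} The final vertex is $s_\b\d$. If $d\ge2$, it has no $d$-move, by Corollary \ref{list}(a) and (c) for $\Pi(\b;\a_d,\d)$. So it is $\tau$, and Lemma \ref{recover}(b) applies.

\emph{Case 2: $n\ge3$ and $d=1$.} The final vertex is $\tau$. Let $\d_2=\a_j,\d_3,\dots,\d_N$ be the successive roots $\d$. Any two of them have product $1$, by Corollary \ref{list}(b). Since $\tau$ has full support, $\D$ is a path $1,\dots,N$ whose only multiple edge is the first, and $\d_k=\a_2+\dots+\a_k$. We may assume $N\ge3$.

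The element $v=s_N\cdots s_1$ is a suffix, since its inversions are $\a_1$ and the $s_1\d_k$. It maps the inversion $s_1s_{\d_k}\a_1$ to $s_{k-1}\cdots s_2\a_1$, for $2\le k\le N$. For $k=N$ this inversion is $\tau$. So $w=uv$ with $u\in W_{\Delta\smallsetminus N}$, and $u$ is standard by Lemma \ref{standard}. Thus $w$ is a prism.

\emph{Case 3: $n\ge3$ and $d\ge2$.} Let $\g$ be the end of the $j$-move. The pattern $\Pi(\b;\a_d,\a_j)$ has type (R1), (R2) or (R5).

In type (R5) the plane of $\b$ and $\a_j$ is infinite, so $\g$ has no move and $\g=\tau$. Thus $\Delta=\{1,\dots,d,j\}$, and $j$ is joined by simple edges to $d$ and to exactly one node $i<d$. If $i>1$, then $s_1\tau\in\Phi_S$. This would make $w$ a chain, although $\D$ is not a path. So $i=1$, and $w$ is a spiral by Lemma \ref{recover}(c).

In types (R1) and (R2), the set $I=\{1,\dots,d,j\}$ is an induced path with $m_{dj}\ge5$. Put $C=-(\a_d,\a_j)$. Let $w_I$ be the pattern of $w$ in $W_I$. It has the suffix $x=(\cdots s_js_d)s_{d-1}\cdots s_1$, where the alternating factor has length $n$, and $x$ inverts $\g$.

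In type (R1), $\g$ has no move within $I$, so $w_I=x$. In type (R2) we have $n=3$, and the positive coordinates of $x\la$ in $I$ are at $d-1$ and $j$. After applying $s_{d-1},\dots,s_k$ in turn, they are at $k-1$ and $j$. These reflections commute with $s_j$, and $s_jx$ is not a suffix because $n=3$. Hence $w_I=s_k\cdots s_{d-1}x$. In both types $w_I$ is a chain with top root $\g'=s_{k+1}\cdots s_d\g$, for some $k\le d$.

It remains to show that $I=\Delta$. If not, the vertex $\g'$ has an $i$-move with $i\notin I$. This vertex is the last of $n$ inversions in the plane of $\b_k$ and
$$\d=s_{k+1}\cdots s_d\a_j=\a_j+C(\a_{k+1}+\dots+\a_d).$$
By Corollary \ref{list}(d), the pattern $\Pi(\b_k;\d,\a_i)$ is a prism. So $n=3$, $\a_i\perp\b_k$ and $(\d,\a_i)=-1$. Since $C>1$, the node $i$ is joined to $j$ by a simple edge and to no other node of $I$. The prism also provides the inversion
$$s_{\b_k}(\d+\a_i)=\a_j+\a_i+C\b.$$

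Now put $\d'=s_ds_j\a_i$ and $\d''=s_ds_j\a_d$. These roots are orthogonal and form a plane by themselves. Their images under $s_{\b_{d-1}}$ are the inversions $\a_j+\a_i+C\b$ and $\g$. So $\Pi(\b_{d-1};\d',\d'')$ has full support. Its crossed root has products $-C$ and $1-C^2$ with $\d'$ and $\d''$, so both of its edges are multiple. This contradicts Corollary \ref{list}(d).

\subsection{\it Proof when the top of $Z$ is $\tau$}
We use induction on the rank. Since $\tau=z\a_1$ has full support, $z$ involves every node of $S$.

We first show that each component of $S$ contains only one neighbor of $1$. Read a reduced word of $z$ from the right. A letter that is not adjacent to $1$ is adjacent, when it first occurs, to an earlier letter. Choose one such letter as its parent. This defines a forest on $S$ whose roots are the neighbors of $1$.

If a component contains two trees, then two adjacent nodes lie in different trees. The path from a root $p$ to such a node gives a subword $xs_p$ of $z$, with $x\a_1=\a_1$. Hence $s_{x\a_p}\a_1=xs_p\a_1\in Z$. We obtain two roots $\d,\d'\in\Phi_S^+$ with disjoint supports and negative product, such that $\a_1$, $s_\d\a_1$ and $s_{\d'}\a_1$ are distinct elements of $Z$. The pattern $\Pi(\a_1;\d,\d')$ then has a triangle as its diagram and $|Z|\ge3$. This contradicts Corollary \ref{list}(a).

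Thus $z=z_1\cdots z_r$, where $z_k$ is a Kostant element with full support on the $k$-th component $S_k$ of $S$. If every $z_k$ is standard, then $Z=W_S\a_1$ and $w$ is standard. So assume that $z_1$ is not standard.

By induction and Lemma \ref{deficient}, $z_1$ has an incomplete plane. The pattern of $\a_1$ and any such plane is nonstandard and has $|Z|\ge3$. By Corollary \ref{list}(a) the plane is finite. It also contains a root $\d$ such that the plane of $\a_1$ and $\d$ has two inversions and at least four roots.

Let $\varepsilon\in\Phi_S^+$ satisfy $\a_1\ne s_\varepsilon\a_1\in Z$. Then $\Pi(\a_1;\d,\varepsilon)$ is nonstandard with full support, so $(\a_1,\varepsilon)=-1$. For $\varepsilon\in\Phi_{S_1}$, the coefficient of $\varepsilon$ at the crossed node of $S_1$ is therefore at most $1$. Both alternatives in Lemma \ref{deficient} are now excluded, so $z_1$ is a chain. Any two points of a chain are neighbors, by Proposition \ref{sections}(a). Hence $z_1\a_1=\a_1+\varepsilon$ for some $\varepsilon\in\Phi^+_{S_1}$ with $(\a_1,\varepsilon)=-1$.

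Finally, consider the pattern of $\a_1$, $\d$ and $\Phi_{S\smallsetminus S_1}$. Its set $Z$ is $[e,z_2\cdots z_r]\a_1$. Its support includes $\d$, so its top root is not in this set. By Lemma \ref{path}, $z_2\cdots z_r\a_1=\b_d$ for a simple path that avoids $S_1$. Therefore
$$\tau=z_1\b_d=\b_d+\varepsilon=s_{\b_d}\varepsilon,$$
and $w$ is a chain or an antiprism by Lemma \ref{recover}(b). This completes the proof of Theorem \ref{main}. \qed

\subsection{\it Consequences}\label{conseq}

\begin{cor}
\begin{enumerate}
\item[(a)] If $\D$ is a simply laced tree, then $w\mapsto\operatorname{supp}w$ is a bijection from the Kostant elements $w\ne e$ to the connected subdiagrams of finite type that contain the crossed node. Every rationally smooth Schubert variety in the corresponding Kac--Moody Grassmannian is homogeneous, and hence smooth.
\item[(b)] For arbitrary $\D$, there are infinitely many Kostant elements if and only if $\D$ contains an induced simply laced cycle through the crossed node, or an induced path that starts at the crossed node and ends with an edge labeled $\infty$.
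\end{enumerate}
\end{cor}

\begin{proof}
(a) A simply laced tree supports no spirals or prisms, and its chains and antiprisms are standard. The Schubert variety of a standard element is a flag variety of the Levi subgroup attached to its support.

(b) A given support carries only finitely many elements of each family, except for spirals and for chains (C1) with $m_{N-1,N}=\infty$.
\end{proof}

\end{document}
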